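\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\DJ{{\hbox{D\kern-.8em\raise.15ex\hbox{--}\kern.35em}}}
\def\al{{\alpha}}
\def\la{{\lambda}}
\def\si{{\sigma}}
\def\pa{{\partial}}
\DeclareMathOperator{\Sk}{Skew}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Normal forms of skew-symmetric matrices by linear algebra]
{An elementary derivation of the almost bidiagonal normal forms of
skew-symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be an algebraically closed field in which $2\ne0$.
\DJ okovi\'c, Rietsch and Zhao proved that each skew-symmetric matrix
over $F$ is orthogonally similar to a direct sum of special bidiagonal
blocks and explicit 4-diagonal blocks. In characteristic $0$ they also
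made the bidiagonal blocks explicit, and so obtained a normal form.

We give short proofs of both theorems, using only linear algebra and
division of polynomials. The special blocks come from a common
eigenvector of commuting operators. The explicit blocks come from
first order operators on binary forms; the hardest step of the
original proof is thereby reduced to the eigenvalues of a $2$ by $2$
matrix.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $F$ whose characteristic is
not $2$, and we fix $i\in F$ with $i^2=-1$. The transpose of a matrix
$X$ is written $X'$, and $\Sk_n(F)$ stands for the space of $n$ by $n$
matrices $A$ with $A'=-A$. Two matrices $A,B$ are \emph{orthogonally
similar} if $AU=UB$ for some $U$ with $UU'=I$.

The classical representatives of the orthogonal similarity classes in
$\Sk_n(F)$ can be found in \cite[Chapter XI]{FG}. Following the work
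\cite{DZ} on symmetric matrices, \DJ okovi\'c, Rietsch and Zhao
\cite{DRZ} found representatives that are almost bidiagonal. They give
an existence theorem valid in every characteristic other than $2$
\cite[Theorem 2.5]{DRZ}, and an explicit normal form in characteristic
$0$ \cite[Theorem 3.2]{DRZ}. These are Theorems \ref{main} and
\ref{normal} below, and our purpose is to prove both more simply. We
know of no earlier proof besides the original one. Futorny, Horn and
Sergeichuk \cite{FHS} obtained tridiagonal canonical forms for a pair
made up of a symmetric and a skew-symmetric matrix, but their symmetric
matrix is in general not the identity.

As in \cite{DRZ}, the problem is to produce blocks with given
elementary divisors, and for the first theorem we take every other
superdiagonal entry as an unknown. In \cite{DRZ} the resulting
equations are solved by intersecting projective hypersurfaces,
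separately for even and odd size; the even case also needs a splitting
of the square of the matrix and a trace computation. We observe that,
in the squares of the unknowns, the equations for either parity are the
elementary symmetric polynomials plus terms of lower degree. Such a
system can be solved by linear algebra (Lemma \ref{solve}). This fact
is not new: the same systems occur in Friedland's work \cite{SF} on
matrices with prescribed off-diagonal entries, and the basis that we use
is Artin's \cite[Chapter II, Section G]{EA}.

For the second theorem one needs the characteristic polynomials of two
explicit matrices, $P_n$ and $R_n$. In \cite{DRZ} a whole section is
spent on $P_n$, using a weighted quiver and an induction due to Givental
\cite{AG}, while the proof for $R_n$ is left out. We show that, once
denominators are cleared, $\det(tI-P_n)$ is the determinant of a
derivation acting on binary forms. This determinant is known. It belongs
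to a family that goes back to Sylvester \cite{JS} (see \cite{WC,FK}),
and we evaluate it in the standard way. What appears to be new is its
connection with $P_n$. The matrix $R_n$ is handled by a square root of a
nilpotent derivation; closely related tridiagonal matrices occur in the
representations of $\mathfrak{sl}(2|1)$ studied in \cite{JV}.

Section \ref{any} deals with arbitrary characteristic and Section
\ref{zero} with characteristic $0$. The two computations with binary
forms are in Section \ref{forms}. None of the papers just mentioned is
needed to follow the proofs. The varieties studied in the last section
of \cite{DRZ} are not considered here.

\section{Representatives in arbitrary characteristic}
\label{any}

We begin with two classical facts (cf.\ \cite[Chapter XI]{FG}). They
are quoted without proof in \cite{DRZ}; we include the usual arguments.

\begin{theorem} \label{classical}
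Let $A\in\Sk_n(F)$.

{\rm(i)} Any $B\in\Sk_n(F)$ which is similar to $A$ is orthogonally
similar to $A$.

{\rm(ii)} The elementary divisors of $A$ can be sorted into groups of
three kinds: pairs $(t-\la)^s,(t+\la)^s$ with $\la\ne0$, single
divisors $t^{2s+1}$, and pairs $t^{2s},t^{2s}$.
\end{theorem}

\begin{proof}
(i) Let $AT=TB$ with $T$ invertible. Transposing gives $T'A=BT'$, so
$G=TT'$ commutes with $A$. Since $t$ is a square modulo $(t-\mu)^m$
whenever $\mu\ne0$, the Chinese remainder theorem gives a polynomial $C$
in $G$ with $C^2=G$. As $C$ is symmetric and commutes with $A$, the
matrix $U=C^{-1}T$ satisfies $UU'=I$ and $AU=UB$.

(ii) The matrix $A$ is similar to $A'=-A$, which pairs off the divisors
with $\la\ne0$. The divisor $t^m$ occurs
$\rk A^{m-1}-2\rk A^m+\rk A^{m+1}$ times. For even $m$ this number is
even, because $A^{m-1}$ and $A^{m+1}$ are skew-symmetric and so have
even rank.
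\end{proof}

Following \cite{DRZ}, we call a matrix $T=[T_{jk}]$ of size $n$
\emph{bidiagonal} if $T_{jk}=0$ unless $|j-k|=1$. Its \emph{weights}
are the numbers $b_j=-T_{j,j+1}T_{j+1,j}$, $1\le j<n$. The leading
principal minors of $tI-T$ satisfy $D_{j+1}=tD_j+b_jD_{j-1}$, with
$D_0=1$ and $D_1=t$. Hence
\begin{equation} \label{charpol}
\det(tI-T)=t^n+\sum_{1\le k\le n/2}c_kt^{n-2k},\qquad
c_k=\sum b_{j_1}\cdots b_{j_k},
\end{equation}
where the last sum is over the $k$-subsets of $\{1,\ldots,n-1\}$ that
contain no two consecutive integers. If no weight vanishes, then $T$ is
\emph{cyclic}, that is, it has one Jordan block for each eigenvalue.
Indeed, removing the first column and the last row of $T-\mu I$ leaves
an invertible triangular matrix. In that case the weights determine the
elementary divisors.

A skew-symmetric bidiagonal matrix with superdiagonal
$a_1,\ldots,a_{n-1}$ has the weights $a_j^2$. It is called
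\emph{special} if $a_j=1$ for even $j$ and $a_j\ne0$ for odd $j$.

Next we describe the 4-diagonal blocks. Let $s\ge1$, let
$e_1,\ldots,e_{4s}$ be the standard column vectors, and put
$e_0=e_{4s+1}=0$ and
\[ w_q=ie_{2q+1}-e_{2q},\qquad 0\le q\le 2s. \]
In this notation the matrix $Q_{4s}$ of \cite{DRZ} is
\[
Q_{4s}=X-X',\qquad
X=\sum_{p=1}^{s}e_{2p-1}w_p'-i\sum_{p=s+1}^{2s}e_{2p}w_{p-1}'.
\]
Thus, for example,
\[
Q_8=\left[\begin{array}{rrrrrrrr}
0&-1&i&0&0&0&0&0\\
1&0&0&0&0&0&0&0\\
-i&0&0&-1&i&0&0&0\\
0&0&1&0&0&-i&0&0\\
0&0&-i&0&0&-1&0&0\\
0&0&0&i&1&0&0&-i\\
0&0&0&0&0&0&0&-1\\
0&0&0&0&0&i&1&0
\end{array}\right].
\]

\begin{lemma} \label{four}
The elementary divisors of $Q=Q_{4s}$ are $t^{2s},t^{2s}$.
\end{lemma}

\begin{proof}
All products $w_p'w_q$ vanish, except $w_0'w_0=-1$ and
$w_{2s}'w_{2s}=1$. Hence $Xw_q=0$ for all $q$, and $iQ$ acts on these
vectors as $-iX'$ does, namely by
\[
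w_0\to w_1\to\cdots\to w_s\leftarrow\cdots\leftarrow w_{2s-1}
\leftarrow w_{2s},\qquad w_s\to0.
\]
So $Q^s$ kills the span $L$ of $w_0-w_{2s},w_1,\ldots,w_{2s-1}$. This
space is totally isotropic of dimension $2s$, whence $L^\perp=L$. Since
$(Q^s)'=\pm Q^s$, the image of $Q^s$ lies in $L^\perp=L$. Therefore
$Q^{2s}=0$.

Now delete the rows and columns $2s+1$ and $2s+2$, and group the other
indices into pairs $\{2p-1,2p\}$. In each pair there is an index ($2p$
if $p\le s$, and $2p-1$ if $p>s+1$) whose row and column each have just
one nonzero entry, located at the other index of the pair. Expansion
along these rows and columns shows that this minor is nonzero. So $Q$
has at most two Jordan blocks. Their sizes are at most $2s$ and add up
to $4s$.
\end{proof}

The special blocks will be supplied by the next lemma. We write $\si_k$
for the $k$th elementary symmetric polynomial in $z_1,\ldots,z_s$.

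\begin{lemma} \label{solve}
Let $f_1,\ldots,f_s\in E=F[z_1,\ldots,z_s]$ satisfy $\deg(f_k-\si_k)<k$
for all $k$. Then they have at least one, and at most $s!$, common
zeros in $F^s$.
\end{lemma}

\begin{proof}
Put $E_k=F[\si_1,\ldots,\si_s,z_{k+1},\ldots,z_s]$, so that $E_0=E$.
Division of $\prod_{j\le s}(t-z_j)$ by $\prod_{j>k}(t-z_j)$ shows that
$\prod_{j\le k}(t-z_j)\in E_k[t]$. As $z_k$ is a root of this
polynomial, $E_{k-1}=E_k[z_k]$ is spanned over $E_k$ by
$1,z_k,\ldots,z_k^{k-1}$. It follows that the homogeneous polynomials
\[
z^r\si^m=\prod_k z_k^{r_k}\si_k^{m_k},\qquad 0\le r_k<k,\quad m_k\ge0,
\]
span $E$ over $F$. They form a basis, because
$(r,m)\mapsto\prod_k z_k^{r_k+km_k}$ matches them with the monomials,
degree by degree.

The product $z^rf^m$ has leading form $z^r\si^m$, so these products are
also a basis of $E$. Those with $m\ne0$ span the ideal
$J=(f_1,\ldots,f_s)$, and thus $\dim E/J=s!>0$. The multiplications by
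$z_1,\ldots,z_s$ commute, so they have a common eigenvector $v\in E/J$.
If $\zeta\in F^s$ is the list of eigenvalues, then $f_k(\zeta)v=f_kv=0$,
and $\zeta$ is a common zero. Finally, the evaluations at distinct
common zeros are linearly independent functionals on $E/J$.
\end{proof}

We are ready for the first of the two theorems.

\begin{theorem} \label{main}
Each $A\in\Sk_n(F)$ is orthogonally similar to a direct sum of matrices
of the following kinds:

{\rm(a)} a special bidiagonal matrix of size $2s$ whose elementary
divisors are $(t-\la)^s$ and $(t+\la)^s$, where $\la\ne0$;

{\rm(b)} a special bidiagonal matrix of size $2s+1$ whose only
elementary divisor is $t^{2s+1}$;

{\rm(c)} the matrix $Q_{4s}$, whose elementary divisors are
$t^{2s},t^{2s}$.
\end{theorem}

\begin{proof}
By Theorem \ref{classical} and Lemma \ref{four}, we need only show that
the matrices in (a) and (b) exist. Special matrices are cyclic, so we
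seek one with characteristic polynomial
\[
g(t)=(t^2-\la^2)^s\quad(n=2s),\qquad\text{or}\qquad
g(t)=t^{2s+1}\quad(n=2s+1).
\]
For $n=1$ take the zero matrix. Otherwise consider the weights
$b_{2j-1}=z_j$, $1\le j\le s$, and $b_j=1$ for even $j$. The terms of
degree $k$ of the polynomial $c_k(z)$ in \eqref{charpol} come from the
subsets with only odd elements, and so $\deg(c_k-\si_k)<k$. By Lemma
\ref{solve} we can choose $z\in F^s$ so that each $c_k(z)$ is the
coefficient of $t^{n-2k}$ in $g$. The skew-symmetric bidiagonal matrix
$S$ with $a_{2j-1}=\sqrt{z_j}$ and $a_j=1$ for even $j$ then has
characteristic polynomial $g$.

Suppose that $a_k=0$ for some odd $k$. Then $S=S_1\oplus S_2$, with
$S_1$ of size $k$. If $n$ is even, this is impossible: $S_1$ is
skew-symmetric of odd size, hence singular, whereas $g(0)\ne0$. If $n$
is odd, then $S_2$ has positive even size and determinant
$(a_{k+1}a_{k+3}\cdots a_{n-1})^2=1$, whereas $S$ is nilpotent. Hence
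$S$ is special.
\end{proof}

The upper bound in Lemma \ref{solve}, together with the choice of $s$
square roots, also gives the following. In \cite[Theorem 2.6]{DRZ} it is
deduced from B\'ezout's theorem.

\begin{corollary}
For given $s$ and $\la$, each of {\rm(a)} and {\rm(b)} is satisfied by
at most $2^ss!$ matrices.
\end{corollary}

\section{Explicit blocks in characteristic zero}
\label{zero}

For the rest of the paper $F$ has characteristic $0$. We recall from
\cite{DRZ} two families of skew-symmetric bidiagonal matrices. For
$n=2s$, the matrix $P_n$ has the superdiagonal entries
\[ \al_k=\sqrt{\frac{k(n-k)}{(n-2k)^2-1}},\qquad 1\le k<n. \]
For $n=2s+1$, the matrix $R_n$ has the superdiagonal entries
\[ a_{2k-1}=\sqrt{s-k+1},\quad a_{2k}=i\sqrt{k},\qquad 1\le k\le s. \]
The square roots may be taken arbitrarily. This freedom, called the
\emph{choice of signs}, has no effect on the weights.

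\begin{lemma} \label{key}
We have $\det(tI-P_{2s})=(t^2-1)^s$ and $\det(tI-R_{2s+1})=t^{2s+1}$.
\end{lemma}

The proof is in the next section. The normal form follows at once.

\begin{theorem} \label{normal}
In characteristic $0$, each $A\in\Sk_n(F)$ is orthogonally similar to a
direct sum of matrices of the following kinds:

{\rm(a)} $\la P_{2s}$, with $s\ge1$ and $\la\ne0$;

{\rm(b)} $R_{2s+1}$, with $s\ge0$;

{\rm(c)} $Q_{4s}$, with $s\ge1$.

\noindent
The summands are determined by $A$, apart from their order and the
choice of signs in {\rm(a)} and {\rm(b)}.
\end{theorem}

\begin{proof}
The matrices in (a) and (b) have nonzero weights and so are cyclic. By
Lemmas \ref{key} and \ref{four}, the three kinds of summands therefore
realize exactly the three kinds of groups in Theorem
\ref{classical}(ii). Part (i) of that theorem gives the required
orthogonal similarity. Conversely, the elementary divisors of $A$
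determine the summands up to order and the replacement of $\la$ by
$-\la$, and $-P_{2s}$ is $P_{2s}$ with another choice of signs.
\end{proof}

Comparing Lemma \ref{key} with \eqref{charpol}, we also recover the
identities of \cite[Corollary 3.3]{DRZ}, for which Problem 1 of that
paper requests a direct proof.

\begin{corollary}
Let $n=2s$ and $1\le k\le s$. The sum of $\al_{j_1}^2\cdots\al_{j_k}^2$
over the $k$-subsets of $\{1,\ldots,n-1\}$ with no two consecutive
elements is $(-1)^k\binom{s}{k}$.
\end{corollary}

\section{Proof of Lemma \ref{key}}
\label{forms}

By \eqref{charpol}, we may replace each of the two matrices by any
bidiagonal matrix with the same weights. Let $V_d\subset F[x,y]$ be the
space of forms of degree $d$, with $V_{-1}=0$.

\medskip
\noindent\emph{The matrix $P_n$.} Let $n=2s$ and $d=n-1$. The derivations
$H=x\pa_x-y\pa_y$ and $K=y\pa_x-x\pa_y$ act on the basis
$m_j=x^{d-j}y^j$, $0\le j\le d$, of $V_d$ by
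\[ Hm_j=(d-2j)m_j,\qquad Km_j=(d-j)m_{j+1}-jm_{j-1}. \]
Since $d$ is odd, $H$ is invertible on $V_d$. The matrix of $H^{-1}K$ is
bidiagonal, and its $k$th weight is
\[ \frac{n-k}{n-2k-1}\cdot\frac{k}{n-2k+1}=\al_k^2. \]
Consequently
\begin{equation} \label{pencil}
\det(tI-P_n)=\det(tH-K)/\det H,
\end{equation}
where the determinants on the right are taken on $V_d$.

Let $\tau\in F$, $\tau\ne\pm1$. The derivation $\tau H-K$ sends $x$ to
$\tau x-y$ and $y$ to $x-\tau y$. On $V_1$ it therefore has two distinct
eigenvalues $\mu$ and $-\mu$, where $\mu^2=\tau^2-1$. Let $u$ and $v$ be
corresponding eigenvectors. By the Leibniz rule, the basis $u^{d-j}v^j$
of $V_d$ consists of eigenvectors, with eigenvalues $(d-2j)\mu$. Hence
\[ \det(\tau H-K)=\mu^n\prod_{j=0}^d(d-2j)=(\tau^2-1)^s\det H. \]
This holds for infinitely many $\tau$, so \eqref{pencil} gives
$\det(tI-P_n)=(t^2-1)^s$.

\medskip
\noindent\emph{The matrix $R_n$.} Let $n=2s+1$ and $\pa=\pa_x+\pa_y$.
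Define an operator $N$ on $V_s\oplus V_{s-1}$ by
\[ Nf=\pa f\quad(f\in V_s),\qquad Ng=(y-x)g\quad(g\in V_{s-1}). \]
On the monomials $p_k=x^{s-k}y^k$ and $q_k=x^{s-k}y^{k-1}$ it acts by
\[ Np_k=kq_k+(s-k)q_{k+1},\qquad Nq_k=p_k-p_{k-1}. \]
Its matrix in the basis $p_0,q_1,p_1,\ldots,q_s,p_s$ is thus bidiagonal,
with weights $b_{2k-1}=s-k+1$ and $b_{2k}=-k$. These are the weights of
$R_n$. As $\pa(y-x)=0$, the derivation $\pa$ commutes with
multiplication by $y-x$. So $N^2=(y-x)\pa$ on both summands, and
$N^{2s+2}=(y-x)^{s+1}\pa^{s+1}=0$. Hence $\det(tI-R_n)=t^n$. \qed

\end{document}
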